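\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lem}[dummy]{Lemma}
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{prop}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[dummy]{Definition}
\newtheorem{ex}[dummy]{Example}
\newtheorem{rmk}[dummy]{Remark}
\newtheorem{warning}[dummy]{Warning}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Mfd}{\mathbf{Mfd}}
\newcommand{\DMfd}{\mathbf{DMfd}}
\newcommand{\Cart}{\mathbf{C}^r}
\newcommand{\Alg}{\mathbf{Alg}}
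\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lex}{\mathbf{lex}}
\newcommand{\fp}{\mathbf{fp}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title[Derived Manifolds of Every Regularity]{On the Universal Property of Derived Manifolds of Every Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi and Steffens characterized derived smooth manifolds by two universal properties, each for idempotent complete targets. We prove the first, which concerns transverse pullbacks of manifolds, for every target with finite limits and in every regularity: $C^r$ for $0\le r\le\infty$, real analytic, and holomorphic (Stein). The second, which concerns $C^r$-rings, holds in all these cases for idempotent complete targets, and we determine exactly how it fails for the others. The obstruction is the reduced $K$-theory class of the cotangent complex. More generally, the subfunctors of reduced $K$-theory classify the full subcategories of derived manifolds which contain the line and are closed under finite limits. For $r=0$, derived manifolds form an ordinary category, that of closed subsets of Euclidean spaces.
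\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manifolds can be intersected reliably only when they meet transversely. Derived differential geometry, which begins with Spivak \cite{spivak}, enlarges the category of manifolds to an $\infty$-category with finite limits in which transverse pullbacks keep their old values. Carchedi and Steffens \cite{CS} proved that the universal idempotent complete enlargement of this kind is also freely generated by a $C^\infty$-ring object, and hence is opposite to the $\infty$-category of homotopically finitely presented simplicial $C^\infty$-rings. Two hypotheses limit their theorem. The target must be idempotent complete, so the theorem does not say what is generated by finite limits alone. The manifolds must be smooth: the proof uses Hadamard's lemma, which fails in finite differentiability, and partitions of unity, which are unavailable for analytic functions.

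In this paper we remove both hypotheses. Fix a regularity
$$r\in\{0,1,2,\ldots,\infty,\omega,\hol\},$$
and put $\bK=\bC$ if $r=\hol$ and $\bK=\bR$ otherwise. Let $\Mfd^r$ be the category of manifolds of class $C^r$, taken to be Stein if $r=\hol$. Let $\Cart$ be the algebraic theory formed by the spaces $\bK^n$, and set
$$\DMfd^r:=\left(\Alg_{\Cart}(\Spc)^{\fp}\right)^{op}.$$
Sending a manifold to its ring of functions embeds $\Mfd^r$ in $\DMfd^r$, and we prove the following.

\medskip
\noindent\textbf{Universal Property 1}: \emph{For every $r$ and every $\infty$-category $\sC$ with finite limits, restriction is an equivalence
$$\Fun^{\lex}(\DMfd^r,\sC)\stackrel{\sim}{\longrightarrow}\Fun^{\pitchfork}(\Mfd^r,\sC)$$
from left exact functors to functors preserving transverse pullbacks and the terminal object.}
\medskip

The condition on the right can also be weakened. It is enough to preserve the products of the spaces $\bK^n$ and the pullbacks of a single explicit open embedding.

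The second property of \cite{CS} behaves differently. For $r\neq0$ and $X\in\DMfd^r$ with ring of functions $\cO(X)$, put
$$\tK(X):=K_0(\pi_0\cO(X))/\bZ\cdot 1.$$
For $r=0$, put $\tK=0$. The cotangent complex defines a class $\chi(X)\in\tK(X)$, which for a manifold is the class of the cotangent bundle. Given a subfunctor of abelian groups $H\subseteq\tK$, let $\DMfd^r_H$ consist of those $X$ with $\chi(X)\in H(X)$.

\medskip
\noindent\textbf{Universal Property 2}: \emph{For every $r$ and every $\infty$-category $\sC$ with finite limits, restriction is an equivalence
$$\Fun^{\lex}(\DMfd^r_0,\sC)\stackrel{\sim}{\longrightarrow}\Alg_{\Cart}(\sC),$$
where the subscript denotes the zero subfunctor. If $\sC$ is idempotent complete, then $\DMfd^r_0$ may be replaced by $\DMfd^r$. This replacement is valid for all $\sC$ if and only if $r=0$.}
\medskip

These two properties are the extreme cases of a classification.

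\begin{thm}\label{thm:introclass}
The assignment $H\mapsto\DMfd^r_H$ is a bijection from subfunctors of $\tK$ to the full subcategories of $\DMfd^r$ which contain $\bK$ and are closed under finite limits. If $\sS\supseteq\Cart$ is any class of manifolds closed under transverse pullbacks, then Universal Property 1 holds with $\sS$ in place of $\Mfd^r$ and $\DMfd^r_H$ in place of $\DMfd^r$, where $H$ is generated by the cotangent bundles of the members of $\sS$.
\end{thm}

For instance, the smooth manifold $\bR P^2$ cannot be built from Euclidean spaces by any finite sequence of derived fibre products.

Let us place these results in the literature. For $r=\infty$, Carchedi \cite{Car} identified derived manifolds with the dg-manifolds of Behrend, Liao and Xu \cite{BLX}, and showed that each is an iterated fibre product of manifolds. Universal Property 1 for $r=\infty$ follows formally from this and \cite{CS}, so we claim only a new proof of that case. Steffens \cite{Ste} treats smooth manifolds, also with corners, in Lurie's framework of geometries \cite{dagv}, where pullbacks along open embeddings are the basic datum. Macpherson \cite{Mac}, in several regularities, and Pardon \cite{Par}, for smooth manifolds, give universal properties in which gluing along open covers is part of the structure. Our obstruction vanishes locally and is not seen there. Pridham \cite{Pri} models derived Stein spaces by dg-algebras with entire functional calculus, and the holomorphic case of Theorem \ref{thm:transverse} below is close to his comparison results. To our knowledge, Universal Property 1 for $r\ne\infty$ is new, as are Universal Property 2 without idempotent completeness and Theorem \ref{thm:introclass}, even for $r=\infty$.

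The finiteness argument follows Wall \cite{Wall}. For its analogues for simplicial commutative rings and for dg-categories, see Lurie \cite[\S3.2]{thesis} and Efimov \cite{Efi}. Theorem \ref{thm:introclass} is modelled on Thomason's classification of dense triangulated subcategories \cite{Tho}. Computing with cosimplicial manifolds and sheaves of functions on them is in the spirit of \cite{Mac,Par}.

\subsection{Organization}
In Section \ref{sec:univ}, we set up $C^r$-rings and show that each manifold is a retract of a pullback of one particular kind.

In Section \ref{sec:alg}, we prove a finiteness theorem for an arbitrary algebraic theory whose algebras have an underlying abelian group (Theorem \ref{thm:wall}). It does not need Hadamard's lemma.

In Section \ref{sec:prop}, we study simplicial $C^r$-rings. Besides identifying the group in which the finiteness obstruction lies, we prove the following:

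\begin{thm}
Every simplicial $C^0$-ring is discrete, and $\DMfd^0$ is the ordinary category of closed subsets of Euclidean spaces.
\end{thm}

\begin{thm}
For every $r$, the functor $\Mfd^r\to\DMfd^r$ is fully faithful and preserves transverse pullbacks and the terminal object.
\end{thm}

In Section \ref{sec:univ2}, we prove the classification and the two universal properties. We end by determining which $C^r$-ring objects in a given $\sC$ extend to all derived manifolds.

\subsection{Conventions}
Manifolds are Hausdorff, second countable and without boundary. Their components have bounded, but not necessarily equal, dimensions (see Warning \ref{warn:pure}). For $r=0$, we call a cospan of manifolds transverse whenever its pullback in topological spaces is a manifold. Other conventions give the same theorem (Remark \ref{rmk:C0}).

We use the language of \cite{htt}. Full subcategories are closed under equivalence. We write $\langle\sS\rangle$ for the closure of a class $\sS\subseteq\DMfd^r$ under finite limits. Complexes are graded homologically.

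\section{Derived Manifolds of Class $C^r$}\label{sec:univ}

\subsection{$C^r$-rings}
For an algebraic theory $\bT$, let $\Alg_\bT(\sC)$ be the $\infty$-category of finite product preserving functors $\bT\to\sC$. The superscript $\fp$ denotes compact objects. When $\bT$ is an ordinary category, $\Alg_\bT(\Spc)$ is presented by the model category of simplicial $\bT$-algebras \cite[Corollary 5.5.9.2]{htt}. We use the following formal result.

\begin{thm}[{\cite[Lemma 3.21 and Theorem 3.22]{CS}}]\label{thm:envelope}
Every compact $\bT$-algebra is a retract of a finite colimit of finitely generated free algebras. If $\sC$ is idempotent complete and has finite limits, then restriction
$$\Fun^{\lex}\left(\left(\Alg_\bT(\Spc)^{\fp}\right)^{op},\sC\right)\to\Alg_\bT(\sC)$$
is an equivalence, with inverse given by right Kan extension.
\end{thm}

A \textbf{$C^r$-ring} is an algebra for $\Cart$. It has an underlying commutative $\bK$-algebra. The $C^r$-functions on a manifold $M$ form a discrete $C^r$-ring $\cO(M)$, and $\cO(\bK^n)$ is free on $n$ generators.

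We need two classical facts.
\begin{itemize}
\item[(E)] Every manifold is isomorphic to a closed subset $M\subseteq\bK^n$, a submanifold if $r\neq0$, which is the zero set of a $C^r$-map $\bK^n\to\bK^k$ and a $C^r$-retract of an open neighbourhood.
\item[(B)] If $r\neq0$, then $H^q(M,\cO_M)=0$ for all manifolds $M$ and all $q>0$.
\end{itemize}
For $r=0$, see \cite[IV.8 and VIII.1]{Dold}. For $1\le r\le\infty$, these follow from Whitney's smoothing and embedding theorems, tubular neighbourhoods and partitions of unity \cite{Hir}. For $r=\omega$, they follow from \cite{Cartan,Gra}. For $r=\hol$, they follow from the embedding theorem for Stein manifolds, Cartan's Theorems A and B, and the Docquier--Grauert theorem \cite[Chapters 2 and 3]{For}.

\subsection{Standard Domains}
We fix an open embedding $\phi:\bK^d\to\bK^d$ whose image contains $0$ and meets the first coordinate axis inside $\{|t|<2\}$.

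For $\bK=\bR$, take $d=1$ and $\phi=\arctan$. For $\bK=\bC$, take $d=2$ and consider the automorphism
$$(x,y)\mapsto(x^2+y/4,\;x/4).$$
The origin is an attracting fixed point, so its basin is biholomorphic to $\bC^2$ \cite[Appendix]{RR}. Let $\phi$ parametrize the basin. The region $\{|x|\ge2,\ |y|\le|x|\}$ is mapped into itself, hence misses the basin, and so $\phi$ has the required property. Slices of such basins are a classical device for embedding the disc in $\bC^2$.

\begin{dfn}
The \textbf{standard domain} defined by $g_1,\ldots,g_m\in\cO(\bK^n)$ is
$$W=\{z\in\bK^n : (g_i(z),0)\in\phi(\bK^d)\text{ for all }i\},$$
where $(t,0)$ denotes a point of the first coordinate axis.
\end{dfn}

Thus $W$ is the transverse pullback of $\phi^{\times m}$ along a map $\bK^n\to(\bK^d)^m$. It can also be obtained from $\bK^n$ by $m$ successive pullbacks of $\phi$.

\begin{lem}\label{lem:nbhd}
Let $f=(f_1,\ldots,f_k):\bK^n\to\bK^k$ be of class $C^r$, and let $\Omega$ be an open neighbourhood of $f^{-1}(0)$. There are finitely many elements of the ideal $(f_1,\ldots,f_k)$ whose standard domain $W$ satisfies $f^{-1}(0)\subseteq W\subseteq\Omega$.
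\end{lem}

\begin{proof}
We use maximum norms. For each integer $s\geq0$, choose $\epsilon_s>0$ such that $|f|\ge\epsilon_s$ on the compact set $\{z\notin\Omega: |z|\le s+2\}$. Choose positive integers $k_1,k_2,\ldots$ successively so that
$$(1-1/s)^{k_s}\le2^{-s},\qquad(1+1/s)^{k_s}\ge\frac2{\epsilon_s}+1+\sum_{s'<s}(s+2)^{k_{s'}}.$$
For $a\in\bZ/3$, put $h_a(t)=\sum_{s\equiv a}(t/s)^{k_s}$. By the first inequality, these are entire functions with real coefficients. If $s\geq1$, $s\equiv a$ and $s+1\le|t|\le s+2$, then the terms after the $s$-th have total size at most $1$. The second inequality therefore gives $|h_a(t)|\ge2/\epsilon_s$.

Take the functions $(2/\epsilon_0)f_i$ and $h_a(z_j)f_i$, for all $a,i,j$. They vanish on $f^{-1}(0)$, and at each point outside $\Omega$ one of them has absolute value at least $2$.
\end{proof}

\begin{cor}\label{cor:retract}
Every manifold $M$ is a retract of a standard domain $W$. If $r\ne0$, the retraction $W\to M$ can be taken to be a submersion.
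\end{cor}

\begin{proof}
Combine (E) with Lemma \ref{lem:nbhd}. For $r\neq0$, a retraction onto $M$ is a submersion near $M$.
\end{proof}

\section{Algebraic Theories and Finiteness}\label{sec:alg}

In this section, $\bT$ is any $1$-categorical algebraic theory equipped with a morphism from the theory of abelian groups. The other operations need not be additive. An \emph{algebra} is an object of $\Alg_\bT(\Spc)$, and $F$ is the free algebra on one generator.

\subsection{The Cotangent Complex}
We recall the constructions of Beck and Quillen \cite{Beck,Qui} in the form we need. Let $R$ be a discrete algebra. A \textbf{Beck module} over $R$ is a group object in $\Alg_\bT(\Set)_{/R}$. Using its unit section, write it additively as $R\oplus N$. The group law is additive, so it must be $(a+n,a+n')\mapsto a+n+n'$. Since this law is a homomorphism, every operation $f$ has the form
\begin{equation}\label{eq:beck}
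f(a+n)=f(a)+\sum_iD_if(a)\,n_i,
\end{equation}
with additive endomorphisms $D_if(a)$ of $N$. Thus Beck modules are the left modules over a ring $U(R)$. This ring is generated by the symbols $D_if(a)$, subject to the chain rule and the relations $D_i(\mathrm{pr}_j)=\delta_{ij}$ and $D_1(+)=D_2(+)=1$. The subalgebras of $R\oplus N$ containing $R$ correspond to the submodules of $N$.

\begin{rmk}\label{rmk:elements}
Every element of $U(R)$ acts, on all modules at once, as $n\mapsto g(a,n)$ for some tuple $a$ in $R$ and some operation $g$ with $g(x,0)=0$. Indeed, this holds for the generators by \eqref{eq:beck}, and it is stable under differences and composites. If $R$ is finitely generated, we may take $a$ to be a fixed tuple of generators.
\end{rmk}

The functor $N\mapsto R\oplus N$, from simplicial $U(R)$-modules to simplicial algebras over $R$, is right Quillen. Its derived left adjoint
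$$\bL_R:\Alg_\bT(\Spc)_{/R}\to D_{\ge0}(U(R))$$
preserves colimits and sends each object $F\to R$ to $U(R)$. For a homomorphism $R\to R'$, comparison of right adjoints gives
$$\bL_{R'}\simeq U(R')\otimes^{L}_{U(R)}\bL_R.$$
We write $\bL_R(B/A)$ for the cofibre of $\bL_R(A)\to\bL_R(B)$.

If $B$ is compact, then $\bL_R(B)$ is perfect by Theorem \ref{thm:envelope}.

\begin{dfn}
For a compact algebra $B$ with $R=\pi_0B$, set
$$\chi(B):=[\bL_R(B)]\in K_0(U(R))/\bZ\cdot[U(R)].$$
\end{dfn}

The class $\chi$ vanishes on finitely generated free algebras. With extension of scalars understood, it satisfies
\begin{equation}\label{eq:additive}
\chi(B\amalg_AC)=\chi(B)+\chi(C)-\chi(A).
\end{equation}

\subsection{Cells and the Hurewicz Theorem}
For a map $A\to B$, let $\pi_m(B,A)$ be the relative homotopy groups of the underlying simplicial abelian groups. The map is \textbf{$m$-connected} if these vanish in degrees $\le m$.

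For $m\ge2$, consider the algebra of maps of pairs
$$Q=B^{D^m}\times_{B^{S^{m-1}}}A^{S^{m-1}}.$$
Evaluation at the base point gives a map $Q\to A$, split by the constant maps. Using addition, $Q$ is as a space the product of $A$ with the fibre over $0$. The pinch map of $(D^m,S^{m-1})$ therefore makes
$$\pi_0Q=\pi_0A\oplus\pi_m(B,A)$$
a Beck module over $\pi_0A$, naturally in $A\to B$.

To \textbf{attach an $m$-cell} is to push out along $F\otimes S^{m-1}\to F\otimes D^m$. For $m\geq2$, we always take the attaching map to send the base point to $0$. An element of $\pi_m(B,A)$ then determines such a cell on $A$, together with an extension of $A\to B$ over it.

\begin{lem}\label{lem:cells}
Let $A'$ be obtained from $A$ by attaching a set of $m$-cells, with $m\ge2$. Then $A\to A'$ is $(m-1)$-connected, and the cells generate $\pi_m(A',A)$ as a module over $U(\pi_0A)$.
\end{lem}

\begin{proof}
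Model $A$ by a cofibrant simplicial algebra. It is a Kan complex, so the attaching maps are defined on $\partial\Delta^m$, and we may take the strict pushout $A'$. In each degree, $A'$ is obtained from $A$ by freely adjoining generators, so $A\to A'$ is injective. We have $A'_i=A_i$ for $i<m$, which proves the first claim. Moreover, $A'_m$ is generated by $A_m$ and the cells.

Model $Q$ by the simplicial algebra of maps $(\Delta^m,\partial\Delta^m)\to(A',A)$. Its algebra of vertices is all of $A'_m$, since $A'_{m-1}=A_{m-1}$. We obtain a surjective homomorphism
$$A'_m\to\pi_0Q=\pi_0A\oplus\pi_m(A',A)$$
which carries $A_m$ into $\pi_0A$. Hence $\pi_0Q$ is generated as an algebra by $\pi_0A$ and the cells. This is the second claim.
\end{proof}

Suppose that $A\to B$ is $(m-1)$-connected, with $m\ge2$, and that $A'$ is obtained by attaching $m$-cells along a generating set of $\pi_m(B,A)$. By Lemma \ref{lem:cells} and the exact sequence of a triple, $A'\to B$ is $m$-connected.

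For $R=\pi_0B$, the unit $B\to R\oplus\bL_R(B)$ induces a natural $U(R)$-linear map
$$h:\pi_m(B,A)\to H_m\bL_R(B/A).$$

\begin{prop}\label{prop:hurewicz}
If $A\to B$ is $(m-1)$-connected and $m\ge2$, then $\bL_R(B/A)$ has no homology in degrees below $m$, and $h$ is an isomorphism.
\end{prop}

\begin{proof}
Write $U=U(R)$. By the preceding observation, $B$ is the colimit of a sequence $A=B^{m-1}\to B^m\to B^{m+1}\to\cdots$, where $B^k$ is obtained from $B^{k-1}$ by attaching a set $J_k$ of $k$-cells and $B^k\to B$ is $k$-connected. Since $\bL_R$ preserves colimits,
$$\bL_R(B^k/B^{k-1})\simeq U^{(J_k)}[k],$$
with basis given by the images of the cells under $h$. This proves the vanishing, and identifies $H_m\bL_R(B/A)$ with the cokernel of the boundary map $\partial:U^{(J_{m+1})}\to U^{(J_m)}$.

The map $U^{(J_m)}\to\pi_m(B^m,A)$ is surjective by Lemma \ref{lem:cells}, and its composite with $h$ is the identity. It is thus an isomorphism. By naturality of $h$, it identifies the boundary of an $(m+1)$-cell with the class of its attaching map, and this class dies in $\pi_m(B,A)$. The surjection $\pi_m(B^m,A)\to\pi_m(B,A)$ therefore induces a surjection $\operatorname{coker}\partial\to\pi_m(B,A)$. Its composite with $h$ is the identity, so $h$ is an isomorphism.
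\end{proof}

\subsection{The Finiteness Obstruction}

\begin{thm}\label{thm:wall}
Let $A\to B$ be a map of compact algebras which carries $\chi(A)$ to $\chi(B)$. Then $B$ lies in the closure of $\{A,F\}$ under finite colimits.
\end{thm}

\begin{proof}
We repeatedly replace $A\to B$ by $A'\to B$, where $A'$ is obtained from $A$ by attaching finitely many cells, or by forming a coproduct with a finite colimit of copies of $F$. By \eqref{eq:additive}, this preserves the hypothesis.

\emph{Step 1: we may assume that $A\to B$ is $1$-connected.} Write $B$ as a retract of a finite colimit $C$ of finitely generated free algebras. After replacing $A$ by $A\amalg C$, the map $A\to B$ has a section. Let $\varepsilon$ be the resulting idempotent of $\pi_0A$, and let $x_1,\ldots,x_n$ generate $\pi_0A$. The elements $x_i$ and $\varepsilon x_i$ have the same image in $\pi_0B$, so we may attach $1$-cells joining them and extend the map to $B$. The new map is an isomorphism on $\pi_0$. It still has a section, so it is surjective on $\pi_1$.

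From now on, put $R=\pi_0B$, $U=U(R)$ and $\Lambda=\bL_R(B/A)$. Represent $\Lambda$ by a bounded complex of finitely generated projective modules in degrees $\le q$, with $q\geq2$.

\emph{Step 2: we may assume that $A\to B$ is $(q-1)$-connected.} Suppose that it is $(m-1)$-connected, with $2\le m<q$. By Proposition \ref{prop:hurewicz}, the module $\pi_m(B,A)$ is the lowest homology of the perfect complex $\Lambda$, so it is finitely generated. Attach $m$-cells along $b<\infty$ generators. The map becomes $m$-connected, and $\Lambda$ is replaced by the cone of a map $U^b[m]\to\Lambda$. This cone is again represented in degrees $\le q$.

\emph{Step 3.} Now $\Lambda$ has no homology below degree $q$, so $\Lambda\simeq P[q]$ with $P$ finitely generated and projective. The hypothesis says that $[P]\in\bZ\cdot[U]$. Hence there is a surjection $U^b\to P$ with kernel isomorphic to some $U^a$. Since $P\cong\pi_q(B,A)$, we may attach $q$-cells along these $b$ generators. Afterwards the map is $q$-connected and $\Lambda\simeq U^a[q+1]$. Attaching $(q+1)$-cells along a basis gives $\Lambda\simeq0$. By Proposition \ref{prop:hurewicz} and induction, all the groups $\pi_m(B,A)$ now vanish, so $A\to B$ is an equivalence.
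\end{proof}

\section{Properties of $C^r$-rings}\label{sec:prop}

\subsection{Continuous Functions}

\begin{thm}\label{thm:C0}
Every simplicial $C^0$-ring is discrete. The functor $Z\mapsto C^0(Z)$ is an equivalence from the category of spaces homeomorphic to closed subsets of Euclidean spaces to $\DMfd^0$. Under this equivalence, finite limits are computed in topological spaces, and $\langle\bR\rangle=\DMfd^0$.
\end{thm}

\begin{proof}
We use a familiar argument about majority operations. Let $\mu(x,y)$ be the median of $0,x,y$. It is continuous, and it satisfies $\mu(x,0)=\mu(0,x)=0$ and $\mu(x,x)=x$. For a simplicial $C^0$-ring $A$ and $n\geq1$, it induces a homomorphism $\pi_nA\times\pi_nA\to\pi_nA$. Hence
$$\alpha=\mu(\alpha,\alpha)=\mu(\alpha,0)+\mu(0,\alpha)=0$$
for all $\alpha\in\pi_nA$.

The compact objects are therefore the finitely presented ordinary $C^0$-rings. Let $R$ be the quotient of $C^0(\bR^n)$ by the congruence generated by $f=0$, where $f:\bR^n\to\bR^k$, and put $Z=f^{-1}(0)$. The map $R\to C^0(Z)$ is surjective by Tietze's theorem. Suppose that $g\in C^0(\bR^n)$ vanishes on $Z$. The prescriptions
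$$H(x,f(x))=g(x),\qquad H(x,0)=0$$
are compatible, and define a continuous function on a closed subset of $\bR^n\times\bR^k$. Extend it to the whole space. In $R$ we then have $g=H(x,f(x))=H(x,0)=0$. Thus $R=C^0(Z)$.

This presentation shows that homomorphisms $C^0(Z)\to C^0(Z')$ correspond to continuous maps $Z'\to Z$. Every closed subset of $\bR^n$ is a zero set, so we obtain the stated equivalence. Finally, these spaces are closed under finite limits of topological spaces, and each is a pullback of Euclidean spaces.
\end{proof}

\subsection{Transverse Pullbacks}
We replace the Koszul complexes of \cite{CS} by a bar construction. Let $f:M\to L=\bK^k$ be a $C^r$-map. The manifolds $M\times L^p$ form a cosimplicial manifold over $M$. Its cofaces send $(x,t_1,\ldots,t_p)$ to the tuples obtained by inserting $f(x)$ after $x$, by repeating some $t_i$, or by appending $0$. Its codegeneracies delete some $t_i$.

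\begin{lem}\label{lem:bar}
Let $r\neq0$. If $f$ is transverse to $0$ and $Z=f^{-1}(0)$, then the augmented simplicial ring $\cO(M\times L^\bullet)\to\cO(Z)$ is a resolution.
\end{lem}

\begin{proof}
We use the following principle. If a complex of sheaves $\cE$ on a manifold has acyclic terms and acyclic homology sheaves, then
\begin{equation}\label{eq:hyper}
H_q(\Gamma\cE)=\Gamma(H_q\cE).
\end{equation}
This follows from the hypercohomology spectral sequence, which converges because a manifold has finite cohomological dimension.

Let $\cE$ be the augmented complex of sheaves on $M$ given by
$$\Omega\mapsto\left[\cO(\Omega\times L^\bullet)\to\cO(\Omega\cap Z)\right].$$
Its terms are direct images of structure sheaves. They are acyclic by (B) and the Leray spectral sequence, since the preimages of coordinate balls are objects of $\Mfd^r$. By \eqref{eq:hyper}, it suffices to show that $\cE$ is exact on stalks.

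Suppose that some component $f_i$ has no zero on $\Omega$. Let $t^i$ be the $i$-th coordinate on $L$. The two faces of $t^i/f_i\in\cO(\Omega\times L)$ are $1$ and $0$. The simplicial ring $\cO(\Omega\times L^\bullet)$ then has $\pi_0=0$, so all its homotopy groups vanish. Hence $\cE$ is exact away from $Z$.

By the implicit function theorem, a point of $Z$ has a basis of neighbourhoods $Y\times V$ on which $f$ is the second projection, where $Y$ is a ball and $V\subseteq L$ is a ball about $0$. Fix $Y$, and consider the complex of sheaves $\cE'$ on \emph{all of $L$} given by
$$V\mapsto\left[\cO(Y\times V\times L^\bullet)\to\cO(Y\times(V\cap\{0\}))\right].$$
Its terms are acyclic on $L$ and on balls. By the previous paragraph, its homology sheaves are supported at $0$, so they are acyclic too. By \eqref{eq:hyper}, the complexes $\cE'(V)$ and $\cE'(L)$ therefore have the same homology for every ball $V$ about $0$. But $\cE'(L)$ is exact, because of the extra codegeneracy
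$$(y,v,t_1,\ldots,t_p)\mapsto(y,t_1,\ldots,t_p).$$
Hence $\cE(Y\times V)=\cE'(V)$ is exact, as required.
\end{proof}

\begin{thm}\label{thm:transverse}
For every $r$, the functor $\cO:\Mfd^r\to\Alg_{\Cart}(\Spc)^{op}$ is fully faithful, takes values in $\DMfd^r$, and preserves transverse pullbacks and the terminal object.
\end{thm}

\begin{proof}
For $r=0$, this follows from Theorem \ref{thm:C0} and (E). Let $r\ne0$. The functor preserves finite products of the spaces $\bK^n$, including the empty product.

\emph{Step 1.} Let $M_1\to L\leftarrow M_2$ be transverse, with $L=\bK^k$, and put $M=M_1\times M_2$. Suppose that $\cO$ preserves this product and the products $M\times L^p$. We claim that it preserves the pullback.

In both categories, the diagonal of $L$ is the fibre over $0$ of the difference map. So it is enough to treat the fibre over $0$ of the difference $M\to L$, which is transverse to $0$. The pushout $\cO(M)\amalg_{\cO(L)}\cO(\bK^0)$ is the geometric realization of the two-sided bar construction. By assumption, this bar construction is $\cO(M\times L^\bullet)$. Geometric realizations of algebras are computed on underlying spaces, so Lemma \ref{lem:bar} proves the claim.

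\emph{Step 2.} In particular, $\cO$ preserves all transverse pullbacks of spaces $\bK^n$. Thus $\cO(W)$ is a pushout of finitely generated free algebras for each standard domain $W$, and every $\cO(M)$ is compact by Corollary \ref{cor:retract}. The map
$$\Hom(M,M')\to\Map(\cO(M'),\cO(M))$$
is an equivalence for $M'=\bK^n$. It is therefore an equivalence for standard domains $M'$, and for their retracts. This proves full faithfulness.

The product of two standard domains is the pullback of the product of their defining cospans. So $\cO$ preserves products of standard domains, and then all finite products, by passing to retracts. By Step 1, it preserves all transverse pullbacks over $\bK^k$.

\emph{Step 3.} Let $W\subseteq\bK^n$ be a standard domain. The transverse pullback $W\times_{\bK^n}W=W$ is preserved, so $W\to\bK^n$ remains a monomorphism after applying $\cO$. In both categories, pullbacks over $W$ are thus pullbacks over $\bK^n$. Hence transverse pullbacks over $W$ are preserved.

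Finally, let $M_1\to L\leftarrow M_2$ be any transverse cospan. Choose a submersive retraction $W\to L$ from a standard domain. The cospan
$$M_1\times_LW\longrightarrow W\longleftarrow M_2$$
is transverse, and the original cospan is a retract of it. A retract of a pullback square is a pullback square, so we are done.
\end{proof}

From now on, we regard $\Mfd^r$ as a full subcategory of $\DMfd^r$.

\subsection{Modules and Vector Bundles}
In this subsection, $r\neq0$. Let $G_\ell$ be the manifold of idempotent $\ell\times\ell$ matrices over $\bK$. Let $\Omega_\ell$ be the open set of matrices with no eigenvalue of real part $1/2$. The spectral projection for the half-plane $\operatorname{Re}>1/2$ is an analytic retraction $\rho:\Omega_\ell\to G_\ell$. We will use that, for idempotent matrices $e,e'$ over any ring and any matrix $v$,
\begin{equation}\label{eq:conj}
w=e've+(1-e')v(1-e)\quad\text{satisfies}\quad we=e'w.
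\end{equation}

Let $R$ be a discrete $C^r$-ring and $N$ a Beck module. Applying \eqref{eq:beck} to multiplication shows that $N$ is a square-zero ideal of $R\oplus N$. Multiplication by elements of $R$ defines a natural ring homomorphism $R\to U(R)$. The first case of the next proposition is standard for Fermat theories \cite{DK}, and the second ends with Karoubi's density argument \cite{Kar}.

\begin{prop}\label{prop:K}
Let $R$ be a finitely presented discrete $C^r$-ring. Then $K_0(R)\to K_0(U(R))$ is an isomorphism. More precisely:
\begin{enumerate}
\item If $r\in\{\infty,\omega,\hol\}$, then $U(R)=R$.
\item If $1\le r<\infty$, then both groups are identified with $K_0(C^0(Z))$, where $Z=\Hom(R,\bR)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the chain rule, $D_if(a)\mapsto(\partial_if)(a)$ defines a left inverse to $R\to U(R)$. If $g(x,0)=0$, then $g=yg_1$ with $g_1$ of class $C^r$. Since $N^2=0$, we get $g(a,n)=g_1(a,0)n$. By Remark \ref{rmk:elements}, the map $R\to U(R)$ is surjective.

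(2) Present $R$ with generators $a=(a_1,\ldots,a_n)$ and relations $f_1=\cdots=f_k=0$, so that $Z=f^{-1}(0)\subseteq\bR^n$. We first observe:
\begin{itemize}
\item[$(*)$] If $g\in C^r(\bR^n\times\bR^\ell)$ vanishes near $Z\times0$, then $g(a,\nu)=0$ in $R\oplus N$ for all $\nu\in N^\ell$.
\end{itemize}
Indeed, $g$ is a $C^r$-multiple of $\sum f_i(x)^2+\sum y_j^2$, and this function vanishes at $(a,\nu)$. Taking $\ell=0$, we see that functions vanishing near $Z$ are zero in $R$.

For $x\in Z$, let $\bR_x$ be the Beck module $\bR$ on which $D_ig(b)$ acts as $\partial_ig(b(x))$. An element of $U(R)$ represented by $g$, as in Remark \ref{rmk:elements}, acts on $\bR_x$ as $\partial_yg(x,0)$. This is continuous in $x$. We obtain a ring homomorphism $\sigma:U(R)\to C^0(Z)$ extending the evaluation map of $R$.

We claim that a square matrix over $R$ or over $U(R)$ is invertible as soon as its image over $C^0(Z)$ is. Over $R$, invert a representative near $Z$, multiply by a cutoff function, and use $(*)$. Over $U(R)$, an $\ell\times\ell$ matrix acts on $N^\ell$ as $\nu\mapsto\gamma(a,\nu)$, for a $C^r$-map $\gamma:\bR^n\times\bR^\ell\to\bR^\ell$ with $\gamma(x,0)=0$. Its image under $\sigma$ is $\partial_y\gamma(x,0)$. If this is invertible on $Z$, then $(x,y)\mapsto(x,\gamma(x,y))$ is a local diffeomorphism along the closed set $Z\times0$, which it fixes pointwise. It is therefore a diffeomorphism between two neighbourhoods of $Z\times0$. Cutting off its inverse gives a globally defined $C^r$-map $\gamma'$ with
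$$\gamma'(x,\gamma(x,y))=y=\gamma(x,\gamma'(x,y))$$
near $Z\times0$. By $(*)$, the matrix acts bijectively on $N^\ell$ for every $N$. Taking $N=U(R)$ proves the claim.

Smooth functions on $\bR^n$ restrict to a dense subset of $C^0(Z)$ in the fine topology, and all approximations below refer to that topology. Let $e'$ be an idempotent matrix over $C^0(Z)$, and approximate it by a smooth matrix $b$. Then $\rho(b)$ is defined near $Z$ and is close to $e'$ on $Z$. After a cutoff, it gives an idempotent matrix $e$ over $R$, by $(*)$. Formula \eqref{eq:conj} with $v=1$ shows that $e$ and $e'$ are conjugate over $C^0(Z)$. So both $K_0(R)$ and $K_0(U(R))$ surject onto $K_0(C^0(Z))$.

For injectivity, let $e,e'$ be idempotent matrices over one of the two rings whose images have the same class. After stabilizing, we may assume that their images are conjugate by an invertible matrix $u$ over $C^0(Z)$. Choose $v$ over $R$ approximating $u$. The image of the matrix $w$ in \eqref{eq:conj} is close to $u$, so it is invertible. By the claim, $w$ is invertible, and so $e$ and $e'$ are conjugate.
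\end{proof}

For $X\in\DMfd^r$, the ring $\pi_0\cO(X)$ is finitely presented. We may therefore regard $\chi(X):=\chi(\cO(X))$ as an element of $\tK(X)$. For a manifold $M$ and $R=\cO(M)$, the space $Z$ above is $M$. Indeed, they have the same points by Theorem \ref{thm:transverse}, and both carry the weakest topology making all elements of $R$ continuous.

\begin{lem}\label{lem:chiM}
For a manifold $M$, we have $\chi(M)=[T^*M]$.
\end{lem}

\begin{proof}
Write $M$ as the image of an idempotent endomorphism $p$ of a standard domain $W\subseteq\bK^n$, and put $R=\cO(M)$. Since $W\times_{\bK^n}W\simeq W$, the fold map from two copies of $\bL_R(\cO(W)/\cO(\bK^n))$ to one is an equivalence. This complex therefore vanishes, and $\bL_R(\cO(W))$ is free on the coordinates $z_1,\ldots,z_n$. The module $\bL_R(\cO(M))$ is its summand cut out by $p$.

Let $N=R$ in case (1) of Proposition \ref{prop:K}, and $N=\bR_x$ with $x\in M$ in case (2). Module maps $\bL_R(\cO(W))\to N$ are derivations, that is, lifts of $\cO(W)\to R$ to $R\oplus N$. They are determined by their values $\nu_i$ on the $z_i$, so they are given by $g\mapsto\sum_i\partial_ig|_M\,\nu_i$. Hence $p$ acts on them through its Jacobian matrix along $M$, whose image is $TM$.
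\end{proof}

Let $\pi:E_\ell\to G_\ell$ be the dual of the bundle defined by the tautological idempotent $\mathbf e$. By Lemma \ref{lem:chiM},
\begin{equation}\label{eq:chiE}
\chi(E_\ell)=\pi^*\left(\chi(G_\ell)+[\mathbf e]\right).
\end{equation}

\begin{lem}\label{lem:classify}
For every $X\in\DMfd^r$ and $\xi\in\tK(X)$, there are an integer $\ell$ and a map $c:X\to G_\ell$ with $c^*[\mathbf e]=\xi$.
\end{lem}

\begin{proof}
Modulo free modules, $\xi$ is represented by an idempotent $\ell\times\ell$ matrix $e$ over $R=\pi_0\cO(X)$. Choose a map $X\to\bK^{\ell^2}$ representing $e$. Apply Lemma \ref{lem:nbhd} to $f(b)=b^2-b$ and $\Omega_\ell$, obtaining functions $g_1,\ldots,g_m$ and a standard domain $W\subseteq\Omega_\ell$. Since $g_i(e)=0$ in $R$, the composite $X\to(\bK^d)^m$ is homotopic to the constant map $0$. It therefore lifts through $\phi^{\times m}$. By Theorem \ref{thm:transverse}, our map lifts to $X\to W$. Let $c$ be its composite with $\rho$.

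The matrix $\rho(b)b+(1-\rho(b))(1-b)$ is invertible for all $b\in\Omega_\ell$. Its pullback to $R$ is thus invertible, and it conjugates $e$ to $c^*\mathbf e$ by \eqref{eq:conj}.
\end{proof}

\section{The Universal Property Revisited}\label{sec:univ2}

\subsection{Derived Manifolds and $K$-theory}

\begin{thm}\label{thm:class}
The assignment $H\mapsto\DMfd^r_H$ is an isomorphism from the poset of subfunctors of abelian groups of $\tK$ to the poset of full subcategories of $\DMfd^r$ which contain $\bK$ and are closed under finite limits. Its inverse sends $\sD$ to
$$H_\sD(X)=\{f^*\chi(Y) : f:X\to Y,\ Y\in\sD\}.$$
\end{thm}

\begin{proof}
For $r=0$, both posets have one element, by Theorem \ref{thm:C0}. Let $r\neq0$. By \eqref{eq:additive}, $\DMfd^r_H$ contains $\bK$ and is closed under finite limits.

We check that $H_\sD(X)$ is a subgroup. The terminal object gives $0$, and products give sums. For $Y\in\sD$, form $Y'=Y\times_{Y\times Y\times Y}Y$ using the diagonals. The pullback of $\chi(Y')$ along the evident map $Y\to Y'$ is $2\chi(Y)-3\chi(Y)=-\chi(Y)$. This gives negatives.

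Clearly $\sD\subseteq\DMfd^r_{H_\sD}$. Conversely, if $\chi(X)=f^*\chi(Y)$ with $Y\in\sD$, then Theorem \ref{thm:wall} shows that $X\in\langle Y,\bK\rangle\subseteq\sD$.

Now let $\sD=\DMfd^r_H$. Clearly $H_\sD\subseteq H$. Conversely, let $\xi\in H(X)$. By Lemma \ref{lem:classify}, choose $c:X\to G_\ell$ with $c^*[\mathbf e]=\xi-\chi(X)$. Put $Y=X\times_{G_\ell}E_\ell$, with projection $p:Y\to X$ and zero section $s$. By \eqref{eq:additive} and \eqref{eq:chiE}, we have $\chi(Y)=p^*\xi\in H(Y)$. So $Y\in\sD$, and $\xi=s^*\chi(Y)\in H_\sD(X)$.

Both assignments preserve inclusions.
\end{proof}

\begin{cor}\label{cor:generate}
For any class $\sS\subseteq\DMfd^r$ containing $\bK$, we have $\langle\sS\rangle=\DMfd^r_H$, where $H$ is the subfunctor generated by the classes $\chi(Y)$ with $Y\in\sS$. In particular,
$$\langle\Cart\rangle=\DMfd^r_0,\qquad\langle\Mfd^r\rangle=\langle\bK,G_\ell,E_\ell:\ell\ge1\rangle=\DMfd^r.$$
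\end{cor}

\begin{proof}
The given $H$ is the least subfunctor with $\sS\subseteq\DMfd^r_H$, so the first claim follows from Theorem \ref{thm:class}. For $r\neq0$, the classes $\chi(G_\ell)$ and $\chi(E_\ell)$ generate $\tK$, by \eqref{eq:chiE} and Lemma \ref{lem:classify}. For $r=0$, we have $\tK=0$.
\end{proof}

\begin{ex}
For $r\neq0$, a manifold lies in $\langle\Cart\rangle$ if and only if it has pure dimension and its tangent bundle is stably trivial.
\end{ex}

\subsection{Functors out of Manifolds}
Let $\sC$ be an $\infty$-category, and embed it in its $\infty$-category of presheaves $\widehat\sC$, enlarging the universe if necessary. By Theorem \ref{thm:envelope}, each $A\in\Alg_{\Cart}(\widehat\sC)$ has a left exact right Kan extension
$$\overline A:\DMfd^r\to\widehat\sC.$$

Let $\sD\subseteq\DMfd^r$ be a full subcategory containing $\Cart$. By the pointwise formula, $\overline A|_\sD$ is the right Kan extension of $A$ to $\sD$. Call a functor $\sD\to\widehat\sC$ \textbf{algebraic} if it is of this form. By \cite[Proposition 4.3.2.15]{htt}, restriction to $\Cart$ is an equivalence from algebraic functors on $\sD$ to $\Alg_{\Cart}(\widehat\sC)$. A functor $\Phi$ is algebraic exactly when $A=\Phi|_{\Cart}$ preserves finite products and the unit $\eta:\Phi\to\overline A|_\sD$ is an equivalence. In any case, $\eta$ is an equivalence on $\Cart$.

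\begin{lem}\label{lem:algebraic}
\begin{enumerate}
\item If $\sD$ is closed under finite limits, then a functor $\sD\to\widehat\sC$ is algebraic if and only if it is left exact.
\item Let $\sS\subseteq\Mfd^r$ be a full subcategory containing $\Cart$ and closed under transverse pullbacks. The following are equivalent for $\Phi:\sS\to\widehat\sC$:
\begin{enumerate}
\item $\Phi$ is algebraic;
\item $\Phi$ preserves transverse pullbacks and the terminal object;
\item $\Phi$ preserves finite products of the spaces $\bK^n$, and the pullbacks of $\phi$ along all maps $M\to\bK^d$ in $\sS$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Algebraic functors are left exact. If $\Phi$ is left exact, then the objects on which $\eta$ is an equivalence are closed under finite limits and retracts in $\sD$. They include $\Cart$, so they exhaust $\sD$ by Theorem \ref{thm:envelope}.

(2) Theorem \ref{thm:transverse} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate. Assume (c). Standard domains belong to $\sS$ and are obtained from $\bK^n$ by successive pullbacks of $\phi$. Both $\Phi$ and $\overline A$ preserve these pullbacks, so $\eta$ is an equivalence on standard domains. By Corollary \ref{cor:retract}, it is an equivalence on all of $\sS$.
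\end{proof}

\begin{thm}\label{thm:main}
Let $r$ be any regularity, and let $\sC$ be any $\infty$-category with finite limits.
\begin{enumerate}
\item Let $\sS$ be as in Lemma \ref{lem:algebraic}, and let $H\subseteq\tK$ be generated by the classes $\chi(M)$ with $M\in\sS$. Then restriction is an equivalence
$$\Fun^{\lex}(\DMfd^r_H,\sC)\stackrel{\sim}{\longrightarrow}\Fun^{\pitchfork}(\sS,\sC).$$
In particular, $\Fun^{\lex}(\DMfd^r,\sC)\simeq\Fun^{\pitchfork}(\Mfd^r,\sC)$.
\item Restriction is an equivalence
$$\Fun^{\lex}(\DMfd^r_0,\sC)\stackrel{\sim}{\longrightarrow}\Alg_{\Cart}(\sC).$$
\item If $\sC$ is idempotent complete, then all the $\infty$-categories in (1) are equivalent, by restriction, to $\Alg_{\Cart}(\sC)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:algebraic}, all three statements hold with $\widehat\sC$ in place of $\sC$. The embedding $\sC\subseteq\widehat\sC$ preserves and reflects limits, and its image is closed under finite limits. A left exact functor on $\langle\sS\rangle$ therefore lands in $\sC$ if and only if its restriction to $\sS$ does. The same holds with $\Cart$ in place of $\sS$. Now (1) and (2) follow from Corollary \ref{cor:generate}. If $\sC$ is idempotent complete, it is also closed under retracts in $\widehat\sC$. Then $\overline A$ lands in $\sC$ whenever $A$ does, which gives (3).
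\end{proof}

\begin{rmk}\label{rmk:C0}
By Lemma \ref{lem:algebraic}, the theorem is unchanged if the transverse pullbacks are replaced by any smaller class containing those in (c). This applies to the usual notions of transversality for topological manifolds. The pullbacks of $\phi$ cannot simply be dropped. The homotopy type functor preserves finite products, but it does not preserve the pullback of $\phi$ along a point outside its image.
\end{rmk}

\begin{warning}\label{warn:pure}
Without idempotent completeness, it matters whether the components of a manifold may have different dimensions. Let $r\neq0$, and let $\sS$ consist of the manifolds of pure dimension. Then $H$ consists of the classes of constant rank. Indeed, for an idempotent of constant rank $k$, we may add the equation $\operatorname{tr}b=k$ in the proof of Lemma \ref{lem:classify} and shrink $\Omega_\ell$, so that $c$ lands in the rank $k$ part of $G_\ell$. With this convention, the universal object is therefore the proper subcategory of derived manifolds of constant virtual dimension.
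\end{warning}

\subsection{Comparison of the Two Universal Properties}
We finish by determining how much idempotent splitting is needed for the original second property of \cite{CS}. If $A\in\Alg_{\Cart}(\sC)$ and $\sC$ has finite limits, then $\overline A(W)\in\sC$ for each standard domain $W$. For a manifold $M$, the condition $\overline A(M)\in\sC$ thus says that one particular idempotent splits.

\begin{thm}\label{thm:sharp}
Let $\sC$ have finite limits. The restriction functor
$$\Fun^{\lex}(\DMfd^r,\sC)\to\Alg_{\Cart}(\sC)$$
is fully faithful, and it is an equivalence if $r=0$. If $r\ne0$, then $A$ lies in its essential image if and only if $\overline A(G_\ell)$ and $\overline A(E_\ell)$ lie in $\sC$ for all $\ell$.

For $r\neq0$, no test of bounded dimension suffices. For each $n$, there are such a $\sC$ and an algebra $A$ outside the essential image with $\overline A(M)\in\sC$ for all manifolds $M$ of real dimension at most $n$.
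\end{thm}

\begin{proof}
Full faithfulness follows from the equivalence for $\widehat\sC$. An algebra $A$ lies in the essential image exactly when $\overline A$ lands in $\sC$. The next two assertions therefore follow from Corollary \ref{cor:generate}.

For the last assertion, let $H$ be generated by the classes $\chi(M)$ with $\dim_\bR M\le n$. Choose an even integer $k$ with $2k>n$. Let $P$ be the Stein manifold of rank one idempotent complex matrices of size $k+1$, regarded as a real manifold if $\bK=\bR$. It is homotopy equivalent to $\bC P^k$. The $k$-th Chern character, taken after complexification if $\bK=\bR$, defines a homomorphism
$$\tK(P)\to H^{2k}(P;\mathbb Q).$$
It kills $H(P)$, because that group is generated by classes pulled back from manifolds of real dimension less than $2k$. On the tautological complex line bundle, with first Chern class $x$, its value is $x^k/k!$ if $\bK=\bC$ and $2x^k/k!$ if $\bK=\bR$. This is nonzero. Hence $H\neq\tK$, and by Theorem \ref{thm:class}, $\sC:=\DMfd^r_H$ is a proper subcategory of $\DMfd^r$.

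Let $A$ be the inclusion $\Cart\to\sC$. By Lemma \ref{lem:algebraic}, the restriction of $\overline A$ to $\sC$ is the Yoneda embedding, so $\overline A(M)\in\sC$ whenever $\dim_\bR M\le n$. Suppose that $A$ extended to a left exact functor $\DMfd^r\to\sC$. Its composite with the inclusion $\sC\subseteq\DMfd^r$ would be equivalent to the identity, by Theorem \ref{thm:envelope}. This is impossible, since the inclusion is not essentially surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Triples, algebras and cohomology}, Ph.D. thesis, Columbia University, 1967.

\bibitem{BLX} K. Behrend, H.-Y. Liao and P. Xu, \emph{Derived differentiable manifolds}, arXiv:2006.01376.

\bibitem{Car} D. Carchedi, \emph{Derived manifolds as differential graded manifolds}, arXiv:2303.11140.

\bibitem{CS} D. Carchedi and P. Steffens, \emph{On the universal property of derived manifolds}, arXiv:1905.06195.

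\bibitem{Cartan} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{DK} E. Dubuc and A. Kock, \emph{On $1$-form classifiers}, Comm. Algebra \textbf{12} (1984), 1471--1531.

\bibitem{Efi} A. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint, 2023.

\bibitem{For} F. Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Gra} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Hir} M. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Kar} M. Karoubi, \emph{$K$-theory: an introduction}, Springer, 1978.

\bibitem{thesis} J. Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, MIT, 2004.

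\bibitem{htt} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{dagv} J. Lurie, \emph{Derived algebraic geometry V: structured spaces}, arXiv:0905.0459.

\bibitem{Mac} A. Macpherson, \emph{The universal property of derived geometry}, arXiv:1701.08359.

\bibitem{Par} J. Pardon, \emph{Representability in non-linear elliptic Fredholm analysis}, arXiv:2401.00184.

\bibitem{Pri} J. P. Pridham, \emph{A differential graded model for derived analytic geometry}, arXiv:1805.08538.

\bibitem{Qui} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17} (1970), 65--87.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\bC^n$ to $\bC^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{spivak} D. Spivak, \emph{Derived smooth manifolds}, Duke Math. J. \textbf{153} (2010), 55--128.

\bibitem{Ste} P. Steffens, \emph{Derived $C^\infty$-geometry I: foundations}, arXiv:2304.08671.

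\bibitem{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
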